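\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\L}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{First order rigidity of generic length functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jarnevic, Osin, and Oyakawa proved that generic length functions on a countable mixed identity free (MIF) group $G$ share a single first order theory $T(G)$. They asked whether $T(G)$ depends only on the elementary theory of $G$, in particular when $G$ is free. We show that it does not, and we determine exactly what $T(G)$ remembers when $G$ is finitely generated: two such groups have the same generic theory if and only if they have the same weak second order theory. If $G$ is also recursively presented, then a single sentence of $T(G)$ characterizes $G$ up to isomorphism among all groups equipped with a word length. Thus the analogue of the Tarski problem for generic length functions has a negative solution. We also settle their problem on solvable groups: the conjugacy action of a non-trivial virtually solvable group on its space of length functions is never topologically transitive.
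\end{abstract}

\section{Introduction}

A group with a left-invariant metric carries both an algebraic and a geometric structure. For a generic metric, each of the two may say very little about the group when taken alone. In this paper we study how much they say together. Throughout, $\NN=\{1,2,\ldots\}$, $\NN_0=\NN\cup\{0\}$, and $a^b=b^{-1}ab$.

\begin{defn}
A \emph{length function} on a group $G$ is a map $\ell\colon G\to\NN_0$ that vanishes exactly at $1$ and satisfies $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le \ell(g)+\ell(h)$ for all $g,h\in G$. It is a \emph{word length} if every $g\in G$ is a product of $\ell(g)$ elements of length $1$.
\end{defn}

If $G$ is countable, pointwise convergence turns the set $L(G)$ of all length functions into a Polish space. A statement is true for a \emph{generic} length function if it is true on a comeager subset of $L(G)$. We will mostly deal with the following class of groups.

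\begin{defn}
A group $G$ is \emph{mixed identity free}, or \emph{MIF}, if for every non-trivial $w(x)\in G\ast\la x\ra$ there is $z\in G$ such that $w(z)\ne 1$.
\end{defn}

All acylindrically hyperbolic groups without non-trivial finite normal subgroups are MIF \cite[Corollary 5.10]{HO}. Examples include non-cyclic torsion-free hyperbolic groups, $Out(F_n)$ for $n\ge 3$, and mapping class groups of closed surfaces of genus at least $3$.

Jarnevic, Osin, and Oyakawa \cite{JOO} proved that a generic length function on a countable MIF group $G$ is a word length whose Cayley graph does not depend on $G$: it is the universal graph of Moss \cite{M}. They also considered the structure $G_\ell$ in the signature $\L=\{\cdot, L_0,L_1,\ldots\}$, where $\cdot$ is the multiplication of $G$ and $L_i(g)$ means that $\ell(g)=i$. They showed that the set
$$
T(G)=\{\text{first order $\L$-sentences } \sigma \mid G_\ell\models\sigma \text{ for a generic } \ell\in L(G)\}
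$$
is a complete theory. We call it the \emph{generic theory} of $G$. Problem 5.5 in \cite{JOO} asks whether elementarily equivalent countable MIF groups have the same generic theory, and singles out the case of free groups.

A positive answer might be expected. By the solution of the Tarski problem \cite{KM06,Sel06}, all non-abelian free groups and all fundamental groups of closed orientable surfaces of genus at least $2$ are elementarily equivalent. Thus neither the group structure nor the generic metric alone allows first order logic to tell these groups apart.

Our first result shows that the generic theory is a much finer invariant, and identifies it for all finitely generated MIF groups. Recall that \emph{weak second order logic} extends first order logic by quantifiers over finite relations. It can express, for example, that a group is $r$-generated, that it is amenable, or that an $r$-generated group is finitely presented.

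\begin{thm}\label{main1}
Let $G$ be a finitely generated MIF group. For any group $H$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $H$ is a countable MIF group and $T(H)=T(G)$.
\item[(b)] $H_k\models T(G)$ for some length function $k$ on $H$.
\item[(c)] $G$ and $H$ have the same weak second order theory.
\end{enumerate}
\end{thm}

For recursively presented groups, these conditions force $H$ to be isomorphic to $G$. Moreover, one sentence is enough. This is an analogue of quasi-finite axiomatizability in the sense of Nies \cite{Nies} and of first order rigidity in the sense of Avni, Lubotzky, and Meiri \cite{ALM}.

\begin{thm}\label{main2}
Let $G$ be a finitely generated, recursively presented MIF group. There is a sentence $\sigma_G\in T(G)$ in the signature $\{\cdot,L_1\}$ with the following property. If $k$ is a word length on an arbitrary group $H$ and $H_k\models\sigma_G$, then $H\cong G$.
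\end{thm}

In particular, both parts of \cite[Problem 5.5]{JOO} have a negative answer.

\begin{cor}\label{Cor:free}
The generic theories of the free groups $F_2,F_3,\ldots, F_\infty$ and of the fundamental groups of closed orientable surfaces of genus $2,3,\ldots$ are pairwise distinct.
\end{cor}

Some assumption on the presentation is necessary in Theorem \ref{main2}: there are $2^{\aleph_0}$ pairwise non-isomorphic $4$-generated MIF groups with the same generic theory (see Example \ref{Ex:cont}).

Theorems \ref{main1} and \ref{main2} rest on the following description of the expressive power of a generic length function.

\begin{thm}\label{main3}
Let $G$ be a countable MIF group. For a generic $\ell\in L(G)$, the following hold.
\begin{enumerate}
\item[(a)] The structure $G_\ell$ interprets $(\NN_0,+,\times)$ without parameters. In particular, $T(G)$ is undecidable.
\item[(b)] If $G$ is finitely generated, then every weak second order $\L$-formula without free relation variables is equivalent in $G_\ell$ to a first order formula.
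\end{enumerate}
\end{thm}

Structures satisfying (b) are called \emph{rich} by Kharlampovich, Myasnikov, and Sohrabi \cite{KMS}, who developed the use of richness for proving first order rigidity. The closest earlier result known to us is the theorem of Kharlampovich and Myasnikov \cite{KM18} that the group algebra of a free group over an infinite field interprets the weak second order theory of the group. Free groups themselves are far from rich: their theory is stable \cite{Sel13} and their proper definable subgroups are cyclic \cite{KM13}. Theorem \ref{main3} shows that all finitely generated subgroups become definable once a generic generating set is named.

The source of this expressive power is a simple formula. Let $X$ be the set of elements of length $1$. We show that, generically, $c\in XdX$ if and only if $|\ell(c)-\ell(d)|\le 2$. This allows one formula to compare lengths of arbitrary size. Quantifying over the conjugates of $\ell$ then recovers word lengths with respect to finite tuples, and these are used to code finite sets.

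Finally, we turn to the \emph{conjugacy action} of $G$ on $L(G)$, given by $(g\circ\ell)(h)=\ell(h^g)$. Completeness of $T(G)$ is deduced in \cite{JOO} from topological transitivity of this action, and Problem 4.7 of that paper asks whether the action can be topologically transitive for a non-trivial solvable group. Linear solvable groups and nilpotent-by-abelian groups are excluded in \cite[Corollary 4.6]{JOO}. We settle the general case.

\begin{thm}\label{main4}
Let $G$ be a non-trivial, countable, virtually solvable group. Then the conjugacy action of $G$ on $L(G)$ is not topologically transitive.
\end{thm}

The theorem does not extend to elementary amenable groups, since some of them are MIF \cite{Jac}. Note also that generic length functions on a solvable group may still be elementarily equivalent (see Example \ref{Ex:relfree}).

Section \ref{Sec:Prelim} collects the background material. In Section \ref{Sec:Ext}, we establish a two-sided extension property of generic length functions, which is applied in Section \ref{Sec:Def} to prove Theorem \ref{main3}. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{Sec:Class}. Section \ref{Sec:Sol} contains the proof of Theorem \ref{main4} and does not depend on Sections \ref{Sec:Ext}--\ref{Sec:Class}.

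\section{Preliminaries}\label{Sec:Prelim}

\paragraph{2.1. Mixed identities.}
Every MIF group is infinite. We will use the MIF property in the following form, which is a consequence of \cite[Proposition 5.3]{HO}.

\begin{prop}\label{Prop:HO}
Let $G$ be a countable MIF group and let $I$ be a finite set of non-trivial elements of $G\ast\la x\ra$. Then there is $z\in G$ such that $w(z)\ne 1$ for all $w(x)\in I$.
\end{prop}

\paragraph{2.2. Length functions and weighted alphabets.}
For $\ell\in L(G)$ and a finite set $F\subseteq G$, let $W(\ell,F)$ be the set of length functions that agree with $\ell$ on $F$. These sets form a base of the topology of $L(G)$.

A \emph{weighted alphabet} in $G$ is a finite list $S$ of elements of $G$, called letters, each equipped with a weight in $\NN$. The list may be empty and may have repetitions. An \emph{$S$-word} is a word in the letters and their inverses. Its \emph{weight} is the sum of the weights of the letters occurring in it, and the empty word has weight $0$. Let $|g|_S$ be the least weight of an $S$-word representing $g$, with $|g|_S=\infty$ if there is no such word. For every $M\in\NN$, the formula
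$$
\ell_{S,M}(g)=\min\{|g|_S,\, M\}
$$
defines a length function, which equals $M$ outside a finite set. We regard a tuple $\bar a\in G^r$ as a weighted alphabet with all weights equal to $1$.

An action on a topological space is \emph{topologically transitive} if every non-empty open set has a translate meeting any other given non-empty open set.

\begin{thm}[{\cite[Theorem 1.10]{JOO}}]\label{Thm:JOO}
The conjugacy action of a countable MIF group $G$ on $L(G)$ is topologically transitive.
\end{thm}

\paragraph{2.3. Weak second order logic.}
In addition to first order variables, this logic has variables of every arity $n\in\NN$ that range over the finite subsets of the $n$-th power of the universe. For such a variable $R$, one allows atomic formulas $R(t_1,\ldots,t_n)$ and quantifiers $\forall R$, $\exists R$. The weak second order theory of a group is taken in the signature $\{\cdot\}$. We freely use $1$ and inversion, which are definable.

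We recall the standard coding available in every infinite group $G$; see \cite{KMS} for a discussion. Elements of $\NN_0$ are represented by finite sets up to bijection. Finite sequences of elements or of numbers are represented by finite relations on finite linearly ordered sets. Sums and products of sequences are described by means of the sequences of partial sums and products. Consequently, weak second order formulas can
\begin{enumerate}
\item[(W$_1$)] quantify over numbers, finite sequences, and finite partial functions $G\to \NN_0$, and express every relation on numbers definable in $(\NN_0,+,\times)$;
\item[(W$_2$)] express the product of a finite sequence in $G$ and, for each fixed $r$, the relation $w(a_1,\ldots,a_r)=c$, where the group word $w$ is given by its number in a computable enumeration.
\end{enumerate}
The formulas involved do not depend on $G$.

\section{The two-sided extension property}\label{Sec:Ext}

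\paragraph{3.1. Consistent distance functions.}
The extension property in \cite[Lemma 3.2]{JOO} produces a point at prescribed distances from a finite set. We need to move a whole finite set, by a single left translation, to prescribed distances from another finite set.

\begin{defn}
Let $\ell\in L(G)$, let $P$ be a non-empty finite subset of $G\times G$, and let $\delta\colon P\to\NN$. We call $\delta$ \emph{$\ell$-consistent} if, for all $(p,q),(p',q')\in P$, none of the numbers
$$
\delta(p,q),\qquad \delta(p',q'),\qquad \ell(p^{-1}p'),\qquad \ell(q^{-1}q')
$$
exceeds the sum of the other three. We say that $z\in G$ \emph{realizes} $\delta$ with respect to $\ell$ if $\ell(p^{-1}zq)=\delta(p,q)$ for all $(p,q)\in P$.
\end{defn}

We first check that a consistent function creates no shortcuts in the free product. For $(p,q)\in P$, put $e_{p,q}=p^{-1}xq\in G\ast\la x\ra$.

\begin{lem}\label{Lem:free}
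Suppose that $\delta$ is $\ell$-consistent. Give every $g\in G$ the weight $\ell(g)$ and every $e_{p,q}^{\pm1}$ the weight $\delta(p,q)$. If a product of these elements equals $g\in G$ (respectively, $e_{p,q}$) in $G\ast \la x\ra$, then its total weight is at least $\ell(g)$ (respectively, $\delta(p,q)$).
\end{lem}

\begin{proof}
Among all products of minimal weight representing the given element, choose one with the fewest factors outside $G$. Multiplying adjacent factors from $G$ does not increase the weight. So we can write the product as $h_0y_1h_1\cdots y_mh_m$, where $h_i\in G$ and each $y_i$ has the form $e_{p,q}^{\pm1}$.

Suppose that the letters $x^{\pm 1}$ in $y_i$ and $y_{i+1}$ cancel. Then, for some $(p,q),(p',q')\in P$, the product $y_ih_iy_{i+1}$ is one of
$$
e_{p,q}\,(q^{-1}q')\,e_{p',q'}^{-1}=p^{-1}p'\qquad\text{and}\qquad e_{p,q}^{-1}\,(p^{-1}p')\,e_{p',q'}=q^{-1}q'.
$$
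By consistency, replacing the left side with the right side does not increase the weight. This contradicts the choice of the product. Hence the normal form of our element contains exactly $m$ letters $x^{\pm1}$.

If the element is $g\in G$, then $m=0$ and the weight is $\ell(g)$. If it is $e_{p,q}$, then $m=1$, and uniqueness of normal forms gives $y_1=e_{p',q'}$, $h_0=p^{-1}p'$, and $h_1=(q')^{-1}q$ for some $(p',q')\in P$. The weight is then $\ell(p^{-1}p')+\delta(p',q')+\ell(q^{-1}q')\ge\delta(p,q)$.
\end{proof}

The passage from $G\ast\la x\ra$ to $G$ follows the method of \cite[Lemma 3.2]{JOO}. Let $D(\delta)$ be the set of all $\ell\in L(G)$ such that $\delta$ is either not $\ell$-consistent or is realized with respect to $\ell$.

\begin{lem}\label{Lem:D}
If $G$ is a countable MIF group, then each $D(\delta)$ is open and dense in $L(G)$.
\end{lem}

\begin{proof}
Each of the two alternatives is witnessed by finitely many values of $\ell$, so $D(\delta)$ is open. Let $\ell\in L(G)$ and let $F\subseteq G$ be finite. We must find an element of $W(\ell,F)\cap D(\delta)$, and we may assume that $\delta$ is $\ell$-consistent.

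Let $Y$ be the weighted alphabet in $G\ast\la x\ra$ consisting of the elements of $F\setminus\{1\}$ and the elements $e_{p,q}$, with the weights from Lemma \ref{Lem:free}. Let $I$ be the set of all elements $y^{-1}w$, where $y\in Y$ and $w$ is a $Y$-word of smaller weight than $y$. The set $I$ is finite, and $1\notin I$ by Lemma \ref{Lem:free}. Proposition \ref{Prop:HO} provides $z\in G$ such that $u(z)\ne1$ for all $u(x)\in I$.

Substituting $z$ for $x$ turns $Y$ into a weighted alphabet $S$ in $G$. By the choice of $z$, no letter of $S$ is represented by an $S$-word of smaller weight. Let $M$ be the largest weight of a letter and let $k=\ell_{S,M}$. Then $k$ takes every letter to its weight. This means that $k\in W(\ell,F)$ and that $z$ realizes $\delta$ with respect to $k$.
\end{proof}

\paragraph{3.2. Typical length functions.}
We isolate the two generic properties that will be used below.

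\begin{defn}
A length function $\ell\in L(G)$ is \emph{typical} if it satisfies the following conditions.
\begin{enumerate}
\item[(T$_1$)] Every $\ell$-consistent function is realized with respect to $\ell$.
\item[(T$_2$)] For every $k\in L(G)$ and every finite $F\subseteq G$, there is $y\in G$ such that $\ell(f^y)=k(f)$ for all $f\in F$.
\end{enumerate}
\end{defn}

\begin{prop}\label{Prop:typ}
A generic length function on a countable MIF group is typical.
\end{prop}

\begin{proof}
There are only countably many functions $\delta$, so (T$_1$) is generic by Lemma \ref{Lem:D}. Condition (T$_2$) says that the orbit of $\ell$ meets each of the countably many basic open sets $V$. Each set $\bigcup_{g\in G}g\circ V$ is open, and it is dense by Theorem \ref{Thm:JOO}.
\end{proof}

\begin{lem}\label{Lem:typ}
Let $\ell\in L(G)$ be typical.
\begin{enumerate}
\item[(a)] The function $\ell$ is a word length and takes all values in $\NN_0$.
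\item[(b)] A triple $(m,n,j)\in\NN_0^3$ has the form $(\ell(a),\ell(b),\ell(ab))$ if and only if none of its entries exceeds the sum of the other two.
\item[(c)] For every finite $B\subseteq G$ and every $C\subseteq B$, there are $z,s\in G$ such that $C=\{b\in B\mid \ell(b^{-1}z)=\ell(s)\}$.
\item[(d)] For $c,d\in G$, we have $|\ell(c)-\ell(d)|\le2$ if and only if there is $z\in G$ such that $\ell(z)=\ell(c^{-1}zd)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Every function on $\{(1,1)\}$ is consistent, so $\ell$ is surjective. If $\ell(g)=n\ge2$, realize the function $\delta(1,1)=n-1$, $\delta(g,1)=1$ by some $z$. Then $g=z(z^{-1}g)$, where $\ell(z)=n-1$ and $\ell(z^{-1}g)=1$. The claim follows by induction on $n$.

(b) Necessity is clear. If one of the entries is $0$, the other two are equal, and we can use a pair of the form $(1,b)$, $(a,1)$, or $(a,a^{-1})$. Otherwise, choose $a$ with $\ell(a)=m$, realize $\delta(1,1)=j$, $\delta(a,1)=n$ by some $z$, and put $b=a^{-1}z$.

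(c) We may assume that $B\neq\emptyset$. Choose $s\ne 1$ such that $\ell(s)\ge \ell(b^{-1}b')$ for all $b,b'\in B$. Put $\delta(b,1)=\ell(s)$ for $b\in C$ and $\delta(b,1)=\ell(s)+1$ for $b\in B\setminus C$. This function is consistent, and any $z$ realizing it is as required.

(d) If such an element $z$ exists, then $c=zd(c^{-1}zd)^{-1}$, whence $|\ell(c)-\ell(d)|\le2$. Conversely, this inequality says precisely that the constant function $1$ on $\{(1,1),(c,d)\}$ is consistent.
\end{proof}

\section{Definability with a generic length function}\label{Sec:Def}

All formulas constructed in this section are first order formulas in the signature $\{\cdot,L_1\}$ and do not depend on the group.

\paragraph{4.1. Comparing lengths and interpreting arithmetic.}
We introduce the formulas
\begin{align*}
\nu(c,d)&:\quad \exists z\; \big(L_1(z)\wedge L_1(c^{-1}zd)\big),\\
c\sim d&:\quad \forall e\; \big(\nu(e,c)\leftrightarrow\nu(e,d)\big),\\
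\tau(c,d,e)&:\quad \exists a\,\exists b\; (a\sim c\,\wedge\, b\sim d\,\wedge\, ab\sim e),\\
c\preceq d&:\quad \forall e\; \big(\tau(c,c,e)\to\tau(d,d,e)\big),
\end{align*}
and, for $r\in\NN$ and $\bar a=(a_1,\ldots,a_r)$,
$$
\beta_r(c;\bar a,e):\quad \forall y\;\Big(\bigwedge_{i=1}^r\big(a_i=1\vee L_1(a_i^y)\big)\;\to\; c^y\preceq e\Big).
$$

\begin{lem}\label{Lem:formulas}
Let $\ell\in L(G)$ be typical. The following hold in $G_\ell$.
\begin{enumerate}
\item[(a)] $c\sim d$ if and only if $\ell(c)=\ell(d)$.
\item[(b)] $\tau(c,d,e)$ if and only if $|\ell(c)-\ell(d)|\le\ell(e)\le\ell(c)+\ell(d)$.
\item[(c)] $c\preceq d$ if and only if $\ell(c)\le\ell(d)$.
\item[(d)] $\beta_r(c;\bar a,e)$ if and only if $|c|_{\bar a}\le\ell(e)$.
\end{enumerate}
\end{lem}

\begin{proof}
By parts (a) and (d) of Lemma \ref{Lem:typ}, the set $\{e\mid \nu(e,c)\}$ depends only on $\ell(c)$, and the maximum of $\ell$ on this set is $\ell(c)+2$. This proves (a). Part (b) now follows from Lemma \ref{Lem:typ}(b). In particular, $\tau(c,c,e)$ means that $\ell(e)\le 2\ell(c)$, which gives (c).

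To prove (d), let $n=\ell(e)$. By (c), the formula $\beta_r(c;\bar a,e)$ says that $\ell(c^y)\le n$ whenever $\ell(a_i^y)\le1$ for all $i$. If $|c|_{\bar a}\le n$, this is true by the triangle inequality. If $|c|_{\bar a}>n$, then the length function $k=\ell_{\bar a,n+1}$ satisfies $k(a_i)\le1$ for all $i$ and $k(c)=n+1$. Applying (T$_2$) to $k$ and $\{a_1,\ldots,a_r,c\}$, we obtain an element $y$ for which the implication fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(a)]
By Proposition \ref{Prop:typ}, we may assume that $\ell$ is typical. Then $\ell$ identifies $G/{\sim}$ with $\NN_0$, and $\preceq$ induces the usual order. Addition is definable, since $\ell(c)+\ell(d)$ is the largest value of $\ell(e)$ subject to $\tau(c,d,e)$. We claim that
\begin{equation}\label{Eq:mult}
mn=\max\{\ell(c^y)\mid a,c,y\in G,\;\; |c|_a\le n,\;\; \ell(a^y)\le m\}
\end{equation}
for all $m,n\in\NN_0$. By Lemma \ref{Lem:formulas}, this makes multiplication definable.

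The right side of (\ref{Eq:mult}) is at most $mn$ by the triangle inequality, so we may assume that $m,n\ge1$. By Proposition \ref{Prop:HO}, there is $a\in G$ such that $a^j\ne1$ for $1\le j\le 2n$. Then $c=a^n$ satisfies $|c|_a=n$. The length function $k=m\,\ell_{a,n}$ has $k(a)=m$ and $k(c)=mn$, and (T$_2$) shows that the value $mn$ is attained in (\ref{Eq:mult}).
\end{proof}

\begin{rem}
For every countable MIF group $G$, Lemma \ref{Lem:formulas}(d) shows that the sentence $\exists\bar a\,\forall c\,\exists e\;\beta_r(c;\bar a,e)$ belongs to $T(G)$ if and only if $G$ is generated by $r$ elements. This explicit sentence already separates $F_r$ from free groups of larger rank.
\end{rem}

\paragraph{4.2. Coding finite relations.}
Fix $r\in\NN$. For $n\in\NN$, let $\theta_n(x_1,\ldots,x_n;\,\bar a,e,t,z,s)$ be the formula
$$
\bigwedge_{i=1}^n\beta_r(x_i;\bar a,e)\;\wedge\; \big((x_1tx_2t\cdots tx_n)^{-1}z\sim s\big).
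$$
By an \emph{instance} of $\theta_n$ in a structure, we mean the set of $n$-tuples defined by $\theta_n$ for some values of the parameters $\bar a,e,t,z,s$.

\begin{lem}\label{Lem:code}
Let $G$ be an $r$-generated MIF group and let $\ell\in L(G)$ be typical. Then the instances of $\theta_n$ in $G_\ell$ are exactly the finite subsets of $G^n$.
\end{lem}

\begin{proof}
All instances are finite by Lemma \ref{Lem:formulas}(d). Conversely, let $R\subseteq G^n$ be finite. Choose $\bar a$ and $e$ so that the finite set $B=\{c\in G\mid |c|_{\bar a}\le\ell(e)\}$ satisfies $R\subseteq B^n$. Distinct tuples $(b_1,\ldots,b_n)\in B^n$ give distinct elements $b_1xb_2x\cdots xb_n$ of $G\ast\la x\ra$. By Proposition \ref{Prop:HO}, there is $t\in G$ such that the map
$$
\pi(b_1,\ldots,b_n)=b_1tb_2t\cdots tb_n
$$
is injective on $B^n$. Apply Lemma \ref{Lem:typ}(c) to $\pi(R)\subseteq\pi(B^n)$ to obtain $z$ and $s$. The instance with parameters $\bar a,e,t,z,s$ is $R$.
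\end{proof}

Finiteness is not a first order property. Nevertheless, for word lengths, the correctness of this coding can be certified by one sentence. For $K\in\NN$, let $\alpha_{r,K}$ be the conjunction of the universal closures of
\begin{enumerate}
\item[(A$_1$)] $\beta_r(c;\bar a,1)\to c=1$,
\item[(A$_2$)] $L_1(x)\wedge\beta_r(c;\bar a,ex)\to\bigvee_{u\in\{1,a_1^{\pm1},\ldots,a_r^{\pm1}\}}\beta_r(cu;\bar a,e)$,
\end{enumerate}
and of the first order sentences expressing the following for $n=1,\ldots,K$:
\begin{enumerate}
\item[(A$_3$)] the empty set is an instance of $\theta_n$, and adding one $n$-tuple to an instance of $\theta_n$ gives an instance of $\theta_n$.
\end{enumerate}

\begin{lem}\label{Lem:alpha}
\begin{enumerate}
\item[(a)] If $G$ is an $r$-generated MIF group and $\ell\in L(G)$ is typical, then $G_\ell\models\alpha_{r,K}$.
\item[(b)] Let $k$ be a word length on an arbitrary group $H$ such that $H_k\models\alpha_{r,K}$. Then, for every $n\le K$, the instances of $\theta_n$ in $H_k$ are exactly the finite subsets of $H^n$.
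\end{enumerate}
\end{lem}

\begin{proof}
In (a), conditions (A$_1$) and (A$_2$) follow from Lemma \ref{Lem:formulas}(d) and the inequality $\ell(ex)\le\ell(e)+\ell(x)$. Condition (A$_3$) follows from Lemma \ref{Lem:code}.

To prove (b), fix $\bar a\in H^r$ and let $B_e=\{c\in H\mid H_k\models\beta_r(c;\bar a,e)\}$. By (A$_1$), the set $B_1$ is finite. By (A$_2$), if $B_e$ is finite and $k(x)=1$, then $B_{ex}$ is finite. Since $k$ is a word length, all the sets $B_e$ are finite, and hence so are all instances of $\theta_n$. Conversely, every finite set is an instance by (A$_3$) and induction on its cardinality.
\end{proof}

Let $\varphi$ be a weak second order $\L$-formula without free relation variables, and let $K$ bound the arities of its relation variables. Associate a new tuple of first order variables $\bar y_R$ of length $r+4$ to each relation variable $R$. Replace every atomic formula $R(t_1,\ldots,t_n)$ with $\theta_n(t_1,\ldots,t_n;\bar y_R)$, and every quantifier over $R$ with the same quantifiers over $\bar y_R$. We denote by $\varphi^*$ the conjunction of $\alpha_{r,K}$ and the resulting first order formula.

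\begin{prop}\label{Prop:star}
\begin{enumerate}
\item[(a)] If $G$ is an $r$-generated MIF group and $\ell\in L(G)$ is typical, then $\varphi$ and $\varphi^*$ are equivalent in $G_\ell$.
\item[(b)] If $k$ is a word length on an arbitrary group $H$, then $\varphi^*$ implies $\varphi$ in $H_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that, in some structure, the instances of $\theta_n$ are exactly the finite $n$-ary relations for all $n\le K$. By induction on formulas, the replacement described above preserves truth in this structure. It remains to apply Lemmas \ref{Lem:code} and \ref{Lem:alpha}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(b)]
Combine Propositions \ref{Prop:typ} and \ref{Prop:star}(a).
\end{proof}

\section{Classification of generic theories}\label{Sec:Class}

\paragraph{5.1. Definability of generic truth.}
We now go in the opposite direction and recover $T(G)$ from the weak second order theory of $G$. The argument is the usual proof that forcing is definable (compare \cite{Hod}).

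\begin{prop}\label{Prop:force}
For every first order $\L$-sentence $\sigma$, there is a weak second order sentence $\sigma^\flat$ in the signature $\{\cdot\}$ with the following property. A countably infinite group $G$ satisfies $\sigma^\flat$ if and only if $G_\ell\models\sigma$ for a generic $\ell\in L(G)$.
\end{prop}

\begin{proof}
A \emph{condition} is the restriction of a length function on $G$ to a finite subset. Given a condition $p$, let $S$ consist of the non-trivial elements of its domain, with weights given by $p$. If $M$ exceeds all values of $p$, then $\ell_{S,M}$ extends $p$ by the triangle inequality. Thus a finite partial function $G\to\NN_0$ is a condition if and only if it extends to a length function that is constant outside a finite set. Such a length function is specified by a finite partial function and a number. By (W$_1$), being a condition is therefore a weak second order property.

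Let $[p]$ be the open set of length functions extending $p$. For a first order formula $\psi$ and a tuple $\bar g$ of elements of $G$, the set $\{\ell\mid G_\ell\models\psi(\bar g)\}$ is Borel \cite[Lemma 5.1]{JOO}. We write $p\Vdash\psi(\bar g)$ if this set is comeager in $[p]$. This relation obeys the following rules.
\begin{enumerate}
\item[(i)] If $\psi$ is an equation, then $p\Vdash\psi(\bar g)$ if and only if $\psi(\bar g)$ holds in $G$.
\item[(ii)] For a term $t$, we have $p\Vdash L_i(t(\bar g))$ if and only if every condition $q\supseteq p$ defined at $t(\bar g)$ takes the value $i$ there.
\item[(iii)] $p\Vdash(\psi_1\wedge\psi_2)(\bar g)$ if and only if $p\Vdash\psi_1(\bar g)$ and $p\Vdash\psi_2(\bar g)$.
\item[(iv)] $p\Vdash\forall x\,\psi(x,\bar g)$ if and only if $p\Vdash\psi(h,\bar g)$ for all $h\in G$.
\item[(v)] $p\Vdash\neg\psi(\bar g)$ if and only if no condition $q\supseteq p$ satisfies $q\Vdash\psi(\bar g)$.
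\end{enumerate}
Rules (i) and (ii) hold because the sets in question are clopen. Rules (iii) and (iv) hold because comeager sets are closed under countable intersections. Rule (v) holds because a non-meager Borel subset of $[p]$ is comeager in some non-empty open subset of $[p]$ \cite[Proposition 8.26]{Kec}, and the sets $[q]$ with $q\supseteq p$ form a base of $[p]$.

By induction on $\psi$, these rules express $p\Vdash\psi(\bar g)$ by a weak second order formula independent of $G$. We let $\sigma^\flat$ say that $\emptyset\Vdash\sigma$.
\end{proof}

\paragraph{5.2. Rigidity.}
We are ready to prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $G$ be generated by $r$ elements. If (a) holds, then a generic $k\in L(H)$ satisfies all of the countably many sentences in $T(H)=T(G)$. This gives (b).

Assume (b). By Proposition \ref{Prop:typ} and Lemma \ref{Lem:typ}(a), for every $n\in\NN$ the theory $T(G)$ contains the sentence saying that each element satisfying $L_n$ is a product of $n$ elements satisfying $L_1$. Hence $k$ is a word length. Let $\varphi$ be a weak second order sentence true in $G$. Then $\varphi^*\in T(G)$ by Proposition \ref{Prop:star}(a). So $H_k\models\varphi^*$, and $H\models\varphi$ by Proposition \ref{Prop:star}(b). Since this also applies to negations, we obtain (c).

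Finally, assume (c). Being infinite is a weak second order property. By (W$_1$) and (W$_2$), so are the properties of being $r$-generated and being MIF; for the latter, one quantifies over normal forms in the free product, viewed as finite sequences. Hence $H$ is a countable MIF group. For every first order $\L$-sentence $\sigma$, the groups $G$ and $H$ agree on $\sigma^\flat$. Therefore $T(G)=T(H)$ by Proposition \ref{Prop:force}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix generators $g_1,\ldots,g_r$ of $G$, and let $\mathcal W$ be the set of group words $w$ such that $w(g_1,\ldots,g_r)=1$. This set is recursively enumerable and hence definable in $(\NN_0,+,\times)$. By (W$_1$) and (W$_2$), there is a weak second order sentence $\varphi$ saying that the group is infinite and is generated by some tuple $\bar a$ of length $r$ such that
$$
w(\bar a)=1\iff w\in\mathcal W
$$
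for all words $w$. A group satisfies $\varphi$ if and only if it is isomorphic to $G$. By Propositions \ref{Prop:typ} and \ref{Prop:star}, we can take $\sigma_G=\varphi^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:free}]
The listed groups are MIF and pairwise non-isomorphic. Of any two of them, at least one, say $G$, is finitely presented. A generic length function on the other one is a word length, so it does not satisfy $\sigma_G\in T(G)$.
\end{proof}

The next example uses a zero-one law in the spirit of \cite{Osi}.

\begin{ex}\label{Ex:cont}
For $J\subseteq\ZZ$, let
$$
G_J=\la a,b,t,s\mid [a,b^{t^n}]=1 \text{ for all } n\in J\ra.
$$
Then $G_J=(R_J\rtimes\la t\ra)\ast\la s\ra$, where $R_J$ is the right-angled Artin group on the generators $a^{t^i}$, $b^{t^j}$ ($i,j\in\ZZ$) in which $a^{t^i}$ commutes with $b^{t^j}$ exactly when $j-i\in J$. Being a free product of two infinite groups, $G_J$ is MIF by \cite[Corollary 5.10]{HO}. The set $J$ can be recovered from $G_J$ and its generating tuple $(a,b,t,s)$. Consequently, each isomorphism type occurs for at most countably many $J$. Replacing $b$ with $b^{t^{-1}}$ shows that $G_J\cong G_{J+1}$.

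For every word $w$, the set of all $J$ such that $w=1$ in $G_J$ is open in $2^\ZZ$. Weak second order quantifiers can be taken to range over words and finite sets of tuples of words, which form countable sets. It follows that $\{J\mid G_J\models\varphi\}$ is Borel for every weak second order sentence $\varphi$. This set is shift-invariant, so it has measure $0$ or $1$ by ergodicity of the Bernoulli shift. Thus almost all the groups $G_J$ have the same weak second order theory. By Theorem \ref{main1}, we obtain $2^{\aleph_0}$ pairwise non-isomorphic MIF groups with the same generic theory.
\end{ex}

Proposition \ref{Prop:force} applies to all countable MIF groups. On the other hand, Lemma \ref{Lem:code} requires every finite subset of $G$ to lie in an $r$-generated subgroup for a fixed $r$. We leave the general case open.

\begin{prob}
Let $G$ and $H$ be countable MIF groups that are not finitely generated. Does $T(G)=T(H)$ imply that $G$ and $H$ have the same weak second order theory?
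\end{prob}

\section{The conjugacy action of solvable groups}\label{Sec:Sol}

Our starting point is the idea behind \cite[Proposition 4.5]{JOO}: in a metabelian group, $h$ and $h^g$ act on the commutator subgroup in the same way, and this creates shortcuts whatever $g$ is. We encode such shortcuts in a finite configuration and show that it can be lifted through abelian normal subgroups. We will use Neumann's lemma \cite{Neu}, which states that no group is a union of finitely many cosets of subgroups of infinite index.

\paragraph{6.1. Obstructions.}
Let $S$ be a weighted alphabet in a group $Q$ and let $B\subseteq Q$ be finite. An \emph{$(S,B)$-word} is a word in the letters of $S$, additional letters $b\in B$ of weight $1$, and their inverses. For such a word $w$ and $g\in Q$, we denote by $w(g)$ the element of $Q$ obtained by replacing each additional letter $b$ with $b^g$.

\begin{defn}
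An \emph{obstruction} in $Q$ is a quadruple $(S,B,E,c)$, where $S$ and $B$ are as above, $E\subseteq Q$ is finite, $c\in\NN$, and the following conditions hold.
\begin{enumerate}
\item[(O$_1$)] No $S$-word of weight at most $c$ represents an element of $E$.
\item[(O$_2$)] For every $g\in Q$, there is an $(S,B)$-word $w$ of weight at most $c$ such that $w(g)\in E$.
\end{enumerate}
\end{defn}

\begin{lem}\label{Lem:obs}
\begin{enumerate}
\item[(a)] If a countable group $Q$ has an obstruction, then its conjugacy action on $L(Q)$ is not topologically transitive.
\item[(b)] If some non-trivial element of $Q$ has a finite conjugacy class, then $Q$ has an obstruction.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\ell_0=\ell_{S,c+1}$, and let $\ell_1$ be equal to $1$ on $Q\setminus\{1\}$. Suppose that $\ell\in W(\ell_0,S\cup E)$ and $g\circ\ell\in W(\ell_1,B)$ for some $g\in Q$. Then the $\ell$-length of every letter of $S$ is at most its weight, and $\ell(b^g)\le1$ for all $b\in B$. By (O$_2$), some $t\in E$ satisfies $\ell(t)\le c$. However, $\ell(t)=\ell_0(t)=c+1$ by (O$_1$).

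(b) If $b\ne1$ has a finite conjugacy class $E$, then $(\emptyset,\{b\},E,1)$ is an obstruction.
\end{proof}

\paragraph{6.2. Lifting obstructions.}
Let $A$ be an infinite abelian normal subgroup of a group $Q$. We write $A$ additively. For $r\in\NN$, put
$$
D_r=\big\{x\in Q\;\big|\; |\{a^x-\e a\mid a\in A\}|\le r\text{ for some }\e\in\{1,-1\}\big\},\qquad D=\bigcup_{r\in\NN}D_r.
$$
Equivalently, $D$ consists of the elements that act as $1$ or as $-1$ on a finite index subgroup of $A$. In particular, $D$ is a normal subgroup of $Q$ containing $A$. The pigeonhole principle gives the following.
\begin{enumerate}
\item[($\ast$)] For every $x\in D_r$ and every $u_0,\ldots,u_r\in A$, there are $i<j$ such that $(u_j-u_i)^x=\pm(u_j-u_i)$.
\end{enumerate}

\begin{lem}\label{Lem:all}
If $Q=D_r$ for some $r$, then $Q$ has an obstruction.
\end{lem}

\begin{proof}
Choose distinct elements $u_0,\ldots,u_r\in A$. By ($\ast$), $Q$ is the union of the stabilizers of the sets $\{\pm(u_j-u_i)\}$, $i<j$. By Neumann's lemma, one of these stabilizers has finite index. The corresponding element $u_j-u_i$ is non-trivial and has a finite conjugacy class, so Lemma \ref{Lem:obs}(b) applies.
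\end{proof}

\begin{lem}\label{Lem:lift}
Let $S$ be a weighted alphabet in $Q$, let $B,E\subseteq Q$ be finite, and let $c,r\in\NN$. Suppose that the following conditions hold.
\begin{enumerate}
\item[(i)] No $S$-word of weight at most $c$ represents an element of $DE$.
\item[(ii)] For every $g\in Q$, there are $t\in E$ and an $(S,B)$-word $w$ of weight at most $c$ such that $t\in D_r\,w(g)$.
\end{enumerate}
Then $Q$ has an obstruction.
\end{lem}

\begin{proof}
Put $m=2c+1$ and $c'=2m+2c$, so that $c'<3m$. For $\bar u=(u_0,\ldots,u_r)\in A^{r+1}$, let $S(\bar u)$ be obtained from $S$ by adding the letters $u_0,\ldots,u_r$, each of weight $m$. Let
$$
E(\bar u)=\{(u_j-u_i)^t\mid 0\le i<j\le r,\; t\in E\}.
$$
We will show that $(S(\bar u),B,E(\bar u),c')$ is an obstruction for a suitable $\bar u$.

Condition (O$_2$) holds for every $\bar u$. Indeed, given $g\in Q$, write $t=x\,w(g)$ with $x\in D_r$ as in (ii), and choose $i<j$ as in ($\ast$). Then
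$$
(u_j-u_i)^t=w(g)^{-1}\,(u_ju_i^{-1})^{\pm1}\,w(g),
$$
and the right side is the value at $g$ of an $(S(\bar u),B)$-word of weight at most $c'$.

We turn to (O$_1$). Let $V$ be a word of weight at most $c'$ in the letters of $S$ and formal symbols $U_0,\ldots,U_r$ of weight $m$. Denote by $V(\bar u)$ its value under the substitution $U_p\mapsto u_p$. For $i<j$ and $t\in E$, consider the set
$$
Z=\{\bar u\in A^{r+1}\mid V(\bar u)=(u_j-u_i)^t\}.
$$
There are finitely many such sets, and (O$_1$) holds for every $\bar u$ outside their union. By Neumann's lemma, it suffices to prove that each $Z$ is either empty or a coset of a subgroup of infinite index.

Let $v$ be the value of $V$ with all symbols $U_p^{\pm 1}$ deleted. Since $V(\bar u)\in vA$, the set $Z$ is empty unless $v\in A$. Assume that $v\in A$. Moving the letters $u_p$ to the right, we obtain
$$
V(\bar u)=v+\sum \e\, u_p^{\gamma}.
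$$
Here the sum is taken over all occurrences $U_p^\e$ in $V$, and $\gamma$ is the product of the $S$-letters to the right of the occurrence. Thus $Z$ is the fiber over $v$ of the homomorphism
$$
\Phi\colon A^{r+1}\to A,\qquad \Phi(\bar u)=(u_j-u_i)^t-\sum\e\, u_p^\gamma.
$$
It remains to show that $\Phi$ has infinite image.

Suppose that the image is finite. If $U_i$ did not occur in $V$, the restriction of $\Phi$ to the $i$-th coordinate would be injective, which is impossible as $A$ is infinite. The same applies to $U_j$. Since $c'<3m$, we conclude that
$$
V=V_0\,U_p^{\pm1}\,V_1\,U_q^{\pm1}\,V_2,
$$
where $\{p,q\}=\{i,j\}$ and $V_0,V_1,V_2$ are $S$-words of total weight at most $2c$. Let $v_0,v_1,v_2$ be their values. The element $v=v_0v_1v_2$ acts trivially on $A$, so $v_1v_2$ acts in the same way as $v_0^{-1}$. Hence the restrictions of $\Phi$ to the coordinates $p$ and $q$ have the form
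$$
a\mapsto\pm a^t\pm a^{v_0^{-1}}\qquad\text{and}\qquad a\mapsto\pm a^t\pm a^{v_2}.
$$
Both maps have finite image, so $tv_0$ and $tv_2^{-1}$ belong to $D$. Therefore $v_0^{-1},v_2\in Dt$. One of the words $V_0^{-1}$, $V_2$ has weight at most $c$, which contradicts (i).
\end{proof}

\paragraph{6.3. Induction in an ultrapower.}
An obstruction in $Q/D$ gives the hypotheses of Lemma \ref{Lem:lift}, except that $r$ may depend on $g$. To make $r$ uniform, we pass to an ultrapower.

Let $K$ be the ultrapower of a group $G$ with respect to a non-principal ultrafilter on $\NN$. A subset of $K$ is \emph{internal} if it is an ultraproduct of subsets of $G$. By the theorem of \L o\'s, a set defined by a first order formula from group operations, parameters, and finitely many internal sets is internal. We also need countable saturation \cite[Theorem 6.1.1]{CK}: if an internal set is covered by an increasing sequence of internal sets, then it lies in one of them. We call a subgroup of $K$ \emph{$\sigma$-internal} if it is the union of an increasing sequence of internal sets.

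\begin{proof}[Proof of Theorem \ref{main4}]
Let $G_1$ be a solvable normal subgroup of finite index in $G$, and let $G_{i+1}=[G_i,G_i]$. Then $G_d=\{1\}$ for some $d$. Let $K_i\lhd K$ be the ultrapower of $G_i$. We prove the following by induction on $i$.

\medskip
\noindent{\it Claim.} If $N$ is a proper $\sigma$-internal normal subgroup of $K$ containing $K_i$, then $K/N$ has an obstruction.
\medskip

For $i=1$, the group $K/N$ is finite and non-trivial, so Lemma \ref{Lem:obs}(b) applies. Assume the claim for $i$, and let $N$ be a proper $\sigma$-internal normal subgroup containing $K_{i+1}$. Put $Q=K/N$ and $A=K_iN/N$. Then $A$ is an abelian normal subgroup of $Q$. If $A$ is trivial, we use the inductive assumption. If $A$ is finite and non-trivial, we use Lemma \ref{Lem:obs}(b). Thus we may assume that $A$ is infinite. Define $D_r$ and $D$ as in Section 6.2, and let $N'$ be the preimage of $D$ in $K$. Note that $N'$ is normal and contains $K_i$.

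Write $N=\bigcup_m N_m$, where $(N_m)$ is an increasing sequence of internal sets. Let $N'_m$ be the set of all $x\in K$ for which there are $\e=\pm1$ and $y_1,\ldots,y_m\in K$ such that
$$
\{a^xa^{-\e}\mid a\in K_i\}\subseteq y_1N_m\cup\ldots\cup y_mN_m.
$$
The sets $N'_m$ are internal and increasing, and the image of $N'_m$ in $Q$ lies in $D_m$. Conversely, if $x\in N'$, then for some $\e$ the internal set $\{a^xa^{-\e}\mid a\in K_i\}$ is covered by finitely many cosets of $N$. By saturation, $x\in N'_m$ for some $m$. Thus $N'=\bigcup_mN'_m$ is $\sigma$-internal. There are two cases.

\smallskip
\noindent{\it Case 1.} Suppose that $N'=K$. By saturation, $K=N'_r$ for some $r$. Then $Q=D_r$, and $Q$ has an obstruction by Lemma \ref{Lem:all}.

\smallskip
\noindent{\it Case 2.} Suppose that $N'\ne K$. By the inductive assumption, $K/N'\cong Q/D$ has an obstruction. Choose a preimage in $K$ of each element involved in it, and denote the resulting quadruple by $(S,B,E,c)$. Let $Y_m$ be the set of all $g\in K$ such that $t\,w(g)^{-1}\in N'_m$ for some $t\in E$ and some $(S,B)$-word $w$ of weight at most $c$. There are finitely many pairs $(t,w)$, so $Y_m$ is internal. The sets $Y_m$ increase, and they cover $K$ by (O$_2$). Hence $K=Y_r$ for some $r$. The images of $S$, $B$, and $E$ in $Q$ therefore satisfy condition (ii) of Lemma \ref{Lem:lift}. Condition (i) is just (O$_1$) in $Q/D$. So $Q$ has an obstruction, and the claim is proved.

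\smallskip
Applying the claim to $i=d$ and $N=\{1\}$, we see that $K$ has an obstruction. Once $c$, the weights, and the sizes of $S$, $B$, $E$ are fixed, the existence of an obstruction is expressed by a first order sentence in the language of groups. By the theorem of \L o\'s, $G$ has an obstruction as well. It remains to apply Lemma \ref{Lem:obs}(a).
\end{proof}

We finish by showing that Theorem \ref{main4} does not prevent a solvable group from having a generic theory.

\begin{ex}\label{Ex:relfree}
Let $G$ be a non-trivial relatively free group with basis $x_1,x_2,\ldots$, for instance a free solvable group of any derived length and of countably infinite rank. Let $\ell_0,\ell_1\in L(G)$, and let $F$ be a finite subset of $\la x_1,\ldots,x_n\ra$. Denote by $\rho$ the retraction onto this subgroup that kills the other generators, and by $\gamma$ the automorphism that swaps $x_i$ and $x_{n+i}$ for $i\le n$. Put $\ell(1)=0$ and
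$$
\ell(g)=\max\{1,\;\ell_0(\rho(g)),\;\ell_1(\rho(\gamma(g)))\}\qquad\text{for } g\ne1.
$$
Then $\ell\in W(\ell_0,F)$ and $\ell\circ\gamma\in W(\ell_1,F)$. Thus $\Aut(G)$ acts topologically transitively on $L(G)$. Every first order sentence defines an $\Aut(G)$-invariant Borel subset of $L(G)$, which is meager or comeager by \cite[Theorem 8.46]{Kec}. Hence $L(G)$ has a comeager elementary equivalence class.
\end{ex}

\end{document}
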